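\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\lE}{\mathbb{E}^{\log}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbb{U}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ent}{\mathrm{h}}

\title[A short proof of the weighted Erd\H{o}s discrepancy theorem]{A Short Proof of the Weighted\\ Erd\H{o}s Discrepancy Theorem}
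\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N.~Frantzikinakis showed that the Erd\H{o}s discrepancy theorem remains true in the presence of any non-null, totally ergodic, zero entropy weight with vanishing self-correlations. His proof rests on the structure theory of Furstenberg systems of multiplicative functions, and through it on the Host--Kra structure theorem and the Gowers uniformity of the primes. We give a short proof that uses none of these results. Its tools are entropy inequalities, basic ergodic theory, the Cauchy--Schwarz inequality, and an upper bound sieve. The argument does not pass through multiplicative functions, so it also covers products of shifts of arbitrary unimodular sequences. This answers the weighted half of a question of Frantzikinakis.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
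Let $\S$ be the unit circle and $\U$ the closed unit disc. Answering a question of Erd\H{o}s, T.~Tao \cite{T16} proved that for every $a\colon\N\to\S$ the sums $\sum_{k=1}^n a(dk)$, $d,n\in\N$, are unbounded. In \cite{F20}, N.~Frantzikinakis asked which weights can be inserted in these sums without affecting the conclusion. His main result involves the following notions (our notation is collected in Section~\ref{SS:notation}).

\begin{definition}
A \emph{Furstenberg system} of $w\colon\N\to\U$ is the shift on $\U^\Z$, equipped with a weak-star limit point of the measures $\lE_{n\in[N]}\,\delta_{(w(n+j))_{j\in\Z}}$ as $N\to\infty$. The sequence $w$
\begin{itemize}
\item is \emph{totally ergodic}, or has \emph{zero entropy}, if each of its Furstenberg systems has that property;
\item has \emph{vanishing self-correlations} if $\lE_{n\in[N]}\,w(n+h)\overline{w(n)}\to0$ for each $h\in\N$;
\item is \emph{non-null} if $\liminf_{N\to\infty}\lE_{n\in[N]}|w(n)|^2>0$.
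\end{itemize}
\end{definition}

\begin{theorem}[Frantzikinakis {\cite[Theorem~1.4]{F20}}]\label{T:main}
Let $w\colon\N\to\U$ be a non-null, totally ergodic, zero entropy sequence with vanishing self-correlations. Then every $a\colon\N\to\S$ satisfies
$$
\sup_{d,n\in\N}\Big|\sum_{k=1}^n a(dk)\,w(k)\Big|=+\infty.
$$
\end{theorem}

In \cite{F20} this is reduced, by Bochner's theorem, to a theorem of Frantzikinakis and Host \cite{FH18,FH21}: Furstenberg systems of bounded multiplicative functions are disjoint from totally ergodic systems of zero entropy. The reduction is brief, and the difficulty lies in the disjointness theorem. In addition to Tao's entropy decrement argument \cite{T15}, its proof uses the Host--Kra structure theorem \cite{HK05}, the theory of arithmetic progressions on nilmanifolds, the Gowers uniformity of the modified von Mangoldt function \cite{GT10,GT12,GTZ12}, and the structure theorem of Tao and Ter\"av\"ainen for correlations of multiplicative functions \cite{TT19}. We know of no other proof of Theorem~\ref{T:main} in the literature.

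We prove Theorem~\ref{T:main} from textbook results. Of the ingredients just listed we keep only the entropy decrement argument, in a short form that we prove in full.

\subsection{Main results}
With no extra work, our argument gives a stronger statement. Theorem~\ref{T:main} is the case $\ell=1$, $h_1=0$.

\begin{theorem}\label{T:products}
Let $w$ be as in Theorem~\ref{T:main}. Then for all $a_1,\ldots,a_\ell\colon\N\to\S$ and all integers $h_1,\ldots,h_\ell\geq0$ we have
\begin{equation}\label{E:products}
\sup_{d,n\in\N}\Big|\sum_{k=1}^n w(k)\prod_{i=1}^\ell a_i(d(k+h_i))\Big|=+\infty.
\end{equation}
\end{theorem}

\begin{remark}
For irrational $\alpha$, the weight $w(k)=e(k^2\alpha)$ satisfies the hypotheses (see \cite[Section~4.2]{F20}). So for this weight, Problem~1 of \cite{F20} and the generalization stated after it have a positive answer.
\end{remark}

We deduce Theorem~\ref{T:products} from a result about stationary processes.

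\begin{definition}\label{D:dilation}
A process $x=(x_j)_{j\in\Z}$ on a system $(\Omega,\mu,T)$ has the \emph{dilation property} if for every prime $p$ there is a measurable set $E_p$ such that
\begin{enumerate}
\item[(i)] the sets $T^{-s}E_p$, $0\leq s<p$, partition $\Omega$ (hence $T^{-p}E_p=E_p$ and $\mu(E_p)=1/p$);
\item[(ii)] the law of $x^{(p)}:=(x_{pj})_{j\in\Z}$ conditioned on $E_p$ equals the unconditioned law of $x$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{T:independent}
A process with the dilation property is independent of every totally ergodic zero entropy factor of the underlying system.
\end{theorem}

\subsection{Proof strategy}
If $d$ and $n$ are chosen at random in a suitable way, then $x_j=a(d(n+j))$ has the dilation property, whatever the sequence $a$ is. By Theorem~\ref{T:independent}, this process is independent of $y_j=w(n+j)$. The products $x_jy_j$ are then orthogonal, so their partial sums are unbounded.

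To prove Theorem~\ref{T:independent}, take a block $B$ of consecutive terms of $x$ and a finite-valued function $\eta$ on the given factor. Let $W_p$ consist of the translates of $B$ by $p,2p,\ldots,Lp$. For large $L$ and most primes $p$ we show two things.
\begin{itemize}
\item Once $W_p$ is known, $\eta$ gives almost no further information about $B$. Indeed, $W_p$ already brings the entropy of $B$ almost down to the value dictated by the entropy rate of $x$, and a zero entropy factor cannot bring it below that value.
\item The variable $W_p$ gives almost no information about $\eta$. Here we use total ergodicity and the sieve.
\end{itemize}
The chain rule then shows that $B$ gives no information about $\eta$. We never need to describe the structure of $x$, or to evaluate a non-zero limit along the primes.

Several ideas are borrowed. The multiplicative averaging in $d$ and the final variance computation are as in \cite{T16,F20}. The plan of deriving disjointness from invariance under prime dilations and absence of irrational spectrum is that of \cite{FH18}, and axioms close to Definition~\ref{D:dilation} are used by Sawin \cite{S20}. Lemma~\ref{L:decrement} is a version of the entropy decrement argument of \cite{T15,TT19}; as we recall, handling one prime at a time by Pinsker's inequality is done in Tao's notes \cite{T19}. Dilating an eigenfunction is an idea of Jenvey \cite{J97}. The cube measures are those of \cite{HK05}. The Cauchy--Schwarz step in Proposition~\ref{P:primes} is of a standard kind (compare \cite{FHK07,GT08}).

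To our knowledge, the new points are the following. We bypass multiplicative functions, and we let the entropy decrement itself exclude irrational eigenvalues (Corollary~\ref{C:spectrum}). We also replace the structure theory by Lemma~\ref{L:cubes} and the entropy computation of Section~\ref{SS:end}.

\subsection{Some remaining problems}
Our method says nothing about \eqref{E:products} for $w=1$, which is the other half of \cite[Problem~1]{F20}. It also does not decide the question, raised in \cite{F20}, of whether total ergodicity is needed in Theorem~\ref{T:main}. We do not revisit the results of that paper on random weights or on general $\U$-valued multiplicative functions.

\subsection{Notation}\label{SS:notation}
We write $[N]:=\{1,\ldots,N\}$ and $e(t):=e^{2\pi it}$. The letters $p,q$ always denote primes. The symbol $\E_{n\in A}$ is the uniform average over a finite set $A$, and $\lE_{n\in[N]}$ is the average with weights proportional to $1/n$. Sequences on $\N$ are extended to $\Z$ arbitrarily.

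A \emph{system} $(\Omega,\mu,T)$ is an invertible measure preserving transformation of a standard probability space, and $Tg:=g\circ T$. A \emph{factor} is a $\sigma$-algebra $\CF$ of measurable sets with $T^{-1}\CF=\CF$. It is \emph{totally ergodic} if every $T^n$, $n\in\N$, acts ergodically on it. A \emph{process} is a sequence $x_j=x_0\circ T^j$, $j\in\Z$, where $x_0$ is a measurable map into a compact metric space $K$.

A set $S$ of primes is \emph{thin} if $\sum_{p\in S\cap[N]}1/p=o(\log\log N)$. A statement holds \emph{for most primes} if it holds outside a thin set. By Mertens' estimate, finitely many such statements hold simultaneously for infinitely many primes. We write $c_p\approx c_p'$ if for each $\delta>0$ we have $|c_p-c_p'|\leq\delta$ for most primes. Note that $c_p\approx0$ if $\sum_p|c_p|^2/p<\infty$, and also, by partial summation, if $\sum_{p\leq N}|c_p|=o(N/\log N)$.

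\section{Reduction to a statement about stationary processes}

\subsection{A correspondence principle}
Let $K$ be a compact metric space, $a\colon\N\to K$, and $w\colon\N\to\U$. On the compact space
$$
\Omega:=K^\Z\times\U^\Z\times\prod_p\Z/p\Z,
$$
let $T$ shift the first two components, which we call $x$ and $y$, and add $1$ to every coordinate of the third. For $d,n\in\N$ put
$$
\omega(d,n):=\big((a(d(n+j)))_{j\in\Z},\ (w(n+j))_{j\in\Z},\ (n\bmod p)_p\big)\in\Omega.
$$
Let $\Phi_N$ be the set of divisors of $N!$. The exponent of a fixed prime $p$ in $N!$ tends to infinity, so
\begin{equation}\label{E:Folner}
|p\Phi_N\,\triangle\,\Phi_N|=o(|\Phi_N|).
\end{equation}

\begin{proposition}\label{P:correspondence}
Let $\mu$ be a weak-star limit point of $\E_{d\in\Phi_N}\lE_{n\in[N]}\,\delta_{\omega(d,n)}$ as $N\to\infty$. Then $\mu$ is $T$-invariant, the law of $y$ defines a Furstenberg system of $w$, and $x$ has the dilation property.
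\end{proposition}

\begin{proof}
The first claim holds since $T\omega(d,n)=\omega(d,n+1)$, and the second is immediate. Let $E_p$ be the clopen set on which the coordinate in $\Z/p\Z$ is zero. It satisfies (i). For $F\in C(K^\Z)$, the substitution $n=pm$ followed by \eqref{E:Folner} gives
\begin{align*}
\E_{d\in\Phi_N}\lE_{n\in[N]}\,p\one_{p\mid n}\,F\big((a(d(n+pj)))_j\big)
&=\E_{d\in\Phi_N}\lE_{m\in[N]}\,F\big((a(pd(m+j)))_j\big)+o(1)\\
&=\E_{d\in\Phi_N}\lE_{m\in[N]}\,F\big((a(d(m+j)))_j\big)+o(1).
\end{align*}
In the first line we also used that the range $N/p<m\leq N$ has logarithmic weight $o(1)$. Hence $p\int_{E_p}F(x^{(p)})\,d\mu=\int F(x)\,d\mu$, which is (ii).
\end{proof}

\subsection{Reduction to Theorem~\ref{T:independent}}

\begin{proof}[Proof of Theorems~\ref{T:main} and \ref{T:products}, assuming Theorem~\ref{T:independent}]
Suppose that the supremum in \eqref{E:products} is a finite number $C$. Apply Proposition~\ref{P:correspondence} with $K=\S^\ell$ and $a=(a_1,\ldots,a_\ell)$. Write $x_j=(x_{j,1},\ldots,x_{j,\ell})$ and $z_k:=\prod_{i=1}^\ell x_{k+h_i,i}$.

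For $M\in\N$, the value of the continuous function $\sum_{k=1}^Mz_ky_k$ at $\omega(d,n)$ is the difference of two of the sums in \eqref{E:products}, so it has modulus at most $2C$. By Theorem~\ref{T:independent}, the processes $x$ and $y$ are independent. Since $w$ has vanishing self-correlations and $|z_k|=1$, we get
$$
4C^2\geq\int\Big|\sum_{k=1}^Mz_ky_k\Big|^2d\mu
=\sum_{k,l\in[M]}\int z_k\overline{z_l}\,d\mu\int y_k\overline{y_l}\,d\mu
=M\int|y_0|^2\,d\mu.
$$
The last integral is positive because $w$ is non-null. This is a contradiction for large $M$.
\end{proof}

\begin{remark}
If the $a_i$ are completely multiplicative, then the value of $z_k\overline{z_l}$ at $\omega(d,n)$, for $k,l\geq 0$, does not depend on $d$. As $\mu$ is an arbitrary limit point, we see that $w(n)\prod_ia_i(n+h_i)$ has vanishing self-correlations. This is the input needed for the two variants of Theorem~\ref{T:main} noted in \cite{F20}, which concern vector-valued sequences and polynomial arguments.
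\end{remark}

\section{Notions and results from ergodic theory and sieve theory}

\subsection{Entropy}
We write $H$ for Shannon entropy, with natural logarithms, and $I$ for mutual information. We freely use the chain rule, subadditivity, and the fact that conditioning does not increase entropy. The \emph{entropy rate} of a finite-valued process $x$ is
$$
\ent(x):=\lim_{n\to\infty}\tfrac1nH(x_0,\ldots,x_{n-1})=\lim_{L\to\infty}H(x_0\mid x_1,\ldots,x_L).
$$
A factor has \emph{zero entropy} if all finite-valued processes measurable with respect to it have entropy rate zero.

Let $Z$ be finite-valued and let $\CF\subset\CG$ be $\sigma$-algebras. Then $H(Z\mid\CF)-H(Z\mid\CG)$ is the mean relative entropy of the law of $Z$ given $\CG$ with respect to its law given $\CF$. So Pinsker's inequality $\|P-Q\|_1^2\leq2D(P\,\|\,Q)$ (see \cite[Lemma~11.6.1]{CT06}) and Cauchy--Schwarz give
\begin{equation}\label{E:Pinsker}
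\Big(\int\sum_t\big|\mu(Z=t\mid\CG)-\mu(Z=t\mid\CF)\big|\,d\mu\Big)^2\leq2\big(H(Z\mid\CF)-H(Z\mid\CG)\big).
\end{equation}

\subsection{Cube measures}
Let $T$ act diagonally on the powers of $\Omega$. For any invariant measure on such a power, let $\Pi$ be the orthogonal projection of $L^2$ onto the invariant functions. The measures $\mu^{[k]}$ on $\Omega^{2^k}$ are the successive relatively independent squares given by $\mu^{[0]}:=\mu$ and
\begin{equation}\label{E:cube}
\int G\otimes G'\,d\mu^{[k+1]}:=\int\Pi G\cdot\Pi G'\,d\mu^{[k]}.
\end{equation}
They are invariant, and their one-dimensional marginals equal $\mu$. We need nothing about them beyond this definition. For real $v$ let $\Delta_hv:=v\cdot T^hv$, and for $\bh\in\Z^k$ let $\Delta_\bh:=\Delta_{h_1}\cdots\Delta_{h_k}$.

\begin{lemma}\label{L:box}
Let $v\colon\Omega\to[-1,1]$ satisfy $\int v^{\otimes2^{k+1}}d\mu^{[k+1]}=0$. Then
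$$
\sum_{\bh\in[-N,N]^k}\Big(\int\Delta_\bh v\,d\mu\Big)^2=o(N^k).
$$
\end{lemma}

\begin{proof}
Let $Q(N_1,\ldots,N_{k+1})$ be the average of $\int\Delta_{m_1-m_1'}\cdots\Delta_{m_{k+1}-m_{k+1}'}v\,d\mu$ over $m_i,m_i'\in[N_i]$. Applying \eqref{E:cube} and the mean ergodic theorem $k+1$ times, we get
\begin{equation}\label{E:iterated}
\lim_{M_{k+1}\to\infty}\cdots\lim_{M_1\to\infty}Q(M_1,\ldots,M_{k+1})=\int v^{\otimes2^{k+1}}d\mu^{[k+1]}=0.
\end{equation}
For each $i$, the quantity $Q$ is an average of terms $\|\E_{m\in[N_i]}T^mg\|_2^2$, with functions $|g|\leq1$ that do not depend on $N_i$. Moreover,
$$
\|\E_{m\in[N]}T^mg\|_2\leq\|\E_{m\in[M]}T^mg\|_2+2M/N.
$$
Changing one variable at a time, we find that $Q(N,\ldots,N)\leq Q(M_1,\ldots,M_{k+1})+4\sum_iM_i/N$. So $Q(N,\ldots,N)\to0$ by \eqref{E:iterated}.

Finally, $(\int g\,d\mu)^2\leq\|\E_{m\in[2N]}T^mg\|_2^2$, and each $h\in[-N,N]$ equals $m-m'$ for a proportion at least $1/(4N)$ of the pairs $m,m'\in[2N]$. Hence the sum in the statement is at most $(4N)^kQ(2N,\ldots,2N)$.
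\end{proof}

\subsection{Parallelepipeds of primes}
Apart from Mertens' estimate $\sum_{p\leq N}1/p=\log\log N+O(1)$, we use one fact from number theory.

\begin{theorem*}[Upper bound sieve, see {\cite[Theorem~6.9]{FI10}}]
Let $(b_i)_{i\in J}$ be a finite family of integers. Let $g$ be a multiplicative function with $0\leq g(q)<1$ for all primes $q$, and with $\prod_{y\leq q<z}(1-g(q))^{-1}\leq C(\log z/\log y)^\kappa$ whenever $2\leq y<z$. Put $r_m:=|\{i\in J\colon m\mid b_i\}|-g(m)|J|$. Then for $z\geq2$, the number of $i\in J$ such that no prime $q<z$ divides $b_i$ is
$$
\ll_{C,\kappa}|J|\prod_{q<z}(1-g(q))+\sum_{m\leq z^{9\kappa+1},\ m\text{ squarefree}}|r_m|.
$$
\end{theorem*}

\begin{lemma}\label{L:sieve}
The number of $(n,\bh)\in\Z\times\Z^k$ such that $n+\epsilon\cdot\bh$ is a prime in $[N]$ for every $\epsilon\in\{0,1\}^k$ is $O_k\big(N^{k+1}(\log N)^{-2^k}\big)$.
\end{lemma}

\begin{proof}
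We sift the integers $b_{n,\bh}:=\prod_\epsilon(n+\epsilon\cdot\bh)$, where $(n,\bh)\in[-N,N]^{k+1}$. Let $g(m)$ be the proportion of zeros of this polynomial in $(\Z/m\Z)^{k+1}$. Then $g$ is multiplicative, and $r_m\ll_kmN^k$ for $m\leq N$. We have $g(q)<1$ because $b_{1,0}=1$. The $2^k$ linear forms are pairwise independent modulo every prime, so $g(q)=2^k/q+O_k(q^{-2})$.

By Mertens' estimate the sieve applies with $\kappa=2^k$. Taking $z^{9\kappa+1}=N^{1/3}$, we find that $O_k(N^{k+1}(\log N)^{-2^k}+N^{k+2/3})$ points survive. Every other point to be counted has some $n+\epsilon\cdot\bh$ in $[1,z)$, and there are $O_k(zN^k)$ of those.
\end{proof}

\section{Proof of the independence result}

In this section we prove Theorem~\ref{T:independent}. Let $x$ have the dilation property, let $\CX$ be the factor it generates, and let $\CY$ be a totally ergodic factor of zero entropy. For every finite-valued Borel map $\pi$ on $K$, the process $(\pi(x_j))_j$ also has the dilation property, and an increasing sequence of such processes generates $\CX$. So we assume from now on that $K$ is finite.

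\subsection{The entropy decrement}

\begin{lemma}\label{L:decrement}
For each prime $p$ let $U_p\colon\Omega\to\C$ be measurable with $\E_{0\leq s<p}|T^sU_p|\leq2$, and let $\CF_p$ be the factor generated by the functions $U_q$, $q<p$. Suppose that $\E(U_p\mid\CF_p)=0$ for all $p$. Then for every $L\in\N$ and $F\colon K^{L+1}\to\U$ we have
$$
\sum_p\frac1p\Big|\int F(x_0,x_p,\ldots,x_{Lp})\,U_p\,d\mu\Big|^2<\infty.
$$
\end{lemma}

\begin{proof}
Let $p'$ be the prime following $p$, and let $n_p$ be the least power of $2$ with $n_p\geq(L+1)p$. Put
$$
Z_p:=(x_0,\ldots,x_{n_p-1}),\qquad I_p:=H(Z_p\mid\CF_p)-H(Z_p\mid\CF_{p'})\geq0.
$$
The block $Z_{p'}$ consists of $n_{p'}/n_p$ translates of $Z_p$, and $\CF_{p'}$ is invariant. Hence
$$
\frac{H(Z_{p'}\mid\CF_{p'})}{n_{p'}}\leq\frac{H(Z_p\mid\CF_{p'})}{n_p}=\frac{H(Z_p\mid\CF_p)}{n_p}-\frac{I_p}{n_p}.
$$
Telescoping gives $\sum_pI_p/n_p\leq\log|K|$, and so $\sum_pI_p/p<\infty$.

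For a word $t=(t_0,\ldots,t_{n_p-1})\in K^{n_p}$ let
$$
G_t:=\E_{0\leq s<p}\,F(t_s,t_{s+p},\ldots,t_{s+Lp})\,T^sU_p.
$$
This function is $\CF_{p'}$-measurable and bounded by $2$, and $\E(G_t\mid\CF_p)=0$. Since $\mu$ is invariant,
\begin{align*}
\int F(x_0,x_p,\ldots,x_{Lp})\,U_p\,d\mu&=\sum_t\int\one_{Z_p=t}\,G_t\,d\mu\\
&=\sum_t\int\big(\mu(Z_p=t\mid\CF_{p'})-\mu(Z_p=t\mid\CF_p)\big)\,G_t\,d\mu.
\end{align*}
By \eqref{E:Pinsker}, the squared modulus of the last expression is at most $8I_p$.
\end{proof}

We apply the lemma twice. In both proofs, $m$ is the product of the primes less than $p$.

\begin{corollary}\label{C:law}
For every $L\in\N$ and $F\colon K^{L+1}\to\U$ we have
$$
\int F(x_0,x_p,\ldots,x_{Lp})\,d\mu\approx\int F(x_0,x_1,\ldots,x_L)\,d\mu.
$$
\end{corollary}

\begin{proof}
Take $U_p:=p\one_{E_p}-1$. All $\CF_p$-measurable functions are $T^m$-invariant, and $\E_{0\leq s<p}T^{ms}U_p=0$ because $p\nmid m$. Hence $\E(U_p\mid\CF_p)=0$ and Lemma~\ref{L:decrement} applies. By the dilation property, the integral in the lemma is the difference of the two integrals above.
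\end{proof}

\begin{corollary}\label{C:spectrum}
If $\psi\in L^\infty(\CX)$ and $T\psi=e(\alpha)\psi$ with $\alpha$ irrational, then $\psi=0$.
\end{corollary}

\begin{proof}
After scaling, we can write $\psi=\Psi(x)$ with $\Psi\colon K^\Z\to\U$ Borel. Take $U_p:=p\one_{E_p}\Psi(x^{(p)})$. The map $T^p$ preserves $E_p$ and shifts $x^{(p)}$ by one step, so the dilation property gives $T^pU_p=e(\alpha)U_p$.

Finite products of translates of the functions $U_q$ and $\overline{U_q}$, $q<p$, span a dense subspace of $L^2(\CF_p)$. The operator $T^{mp}$ multiplies each such product by a number of the form $e(lp\alpha)$ with $l\in\Z$. It multiplies $U_p$ by $e(m\alpha)$, which is not of this form because $p\nmid m$ and $\alpha$ is irrational. Thus $\E(U_p\mid\CF_p)=0$ and Lemma~\ref{L:decrement} applies.

By the dilation property, the integral in the lemma equals $\int F(x_0,\ldots,x_L)\,\psi\,d\mu$ for every $p$. Since $\sum_p1/p=\infty$, it is zero. As $\psi$ is an eigenfunction, the same holds for all translates of $F(x_0,\ldots,x_L)$. When $L$ and $F$ vary, these span a dense subspace of $L^2(\CX)$, so $\psi=0$.
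\end{proof}

\subsection{Correlations with prime steps}
Let $P:=\E(\,\cdot\mid\CX)$, an operator that commutes with $T$. By total ergodicity, a non-constant eigenfunction $\chi\in L^2(\CY)$ is bounded and has eigenvalue $e(\alpha)$ with $\alpha$ irrational. So Corollary~\ref{C:spectrum} gives $P\chi=0$. Consequently,
\begin{equation}\label{E:eigen}
P\chi=\int\chi\,d\mu\quad\text{for every eigenfunction }\chi\in L^2(\CY).
\end{equation}

\begin{lemma}\label{L:cubes}
For $k\geq0$, $r=2^k$, and $u_1,\ldots,u_r\in L^\infty(\CY)$ we have
$$
\int Pu_1\otimes\cdots\otimes Pu_r\,d\mu^{[k]}=\prod_{i=1}^r\int u_i\,d\mu.
$$
\end{lemma}

\begin{proof}
The case $k=0$ is clear. Assume the statement for $k$. On finite sums $g$ of tensors $u_1\otimes\cdots\otimes u_r$, consider the operator $R:=P\otimes\cdots\otimes P$. It integrates $g$ against a product of conditional probability measures, so $|Rg|^2\leq R|g|^2$. Since $|g|^2$ is again a finite sum of tensors, the induction hypothesis gives
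$$
\int|Rg|^2\,d\mu^{[k]}\leq\int R|g|^2\,d\mu^{[k]}=\int|g|^2\,d\mu^{\otimes r}.
$$
Hence $R$ extends to a contraction from $L^2(\CY^{\otimes r},\mu^{\otimes r})$ to $L^2(\mu^{[k]})$. It intertwines the diagonal actions of $T$, so $\Pi R=R\Pi$ by the mean ergodic theorem.

The invariant functions in $L^2(\CY^{\otimes r},\mu^{\otimes r})$ lie in the closed span of tensors of eigenfunctions. Indeed, if one entry of a tensor is orthogonal to all eigenfunctions, then its spectral measure is continuous. The spectral measure of the tensor, being a convolution, is then continuous too.

By \eqref{E:eigen}, on this closed span $R$ maps each function to its integral. Therefore
$$
\Pi(Pu_1\otimes\cdots\otimes Pu_r)=R\Pi(u_1\otimes\cdots\otimes u_r)=\prod_{i=1}^r\int u_i\,d\mu.
$$
The statement for $k+1$ now follows from \eqref{E:cube}.
\end{proof}

\begin{proposition}\label{P:primes}
Let $u\in L^\infty(\CY)$ and $\phi_1,\ldots,\phi_L\in L^\infty(\CX)$ take values in $[-1,1]$, and suppose that $\int u\,d\mu=0$. Then
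$$
c_p:=\int u\prod_{j=1}^LT^{jp}\phi_j\,d\mu\approx0.
$$
\end{proposition}

\begin{proof}
We start with a general inequality. Let $v\colon\Omega\to[-1,1]$ be measurable, and let $\theta\colon\Z\to\R$ be supported in $[N]$. Write $\Delta_h\theta(n):=\theta(n)\theta(n+h)$ and $\bh^*:=(-h_1,-2h_2,\ldots,-Lh_L)$, and put
$$
S:=\frac1N\sum_n\theta(n)\int v\prod_{j=1}^LT^{jn}\phi_j\,d\mu.
$$
We claim that
\begin{equation}\label{E:CS}
|S|^{2^L}\ll_L\frac1{N^{L+1}}\sum_{\bh\in[-N,N]^L}\Big|\sum_n\Delta_\bh\theta(n)\Big|\cdot\Big|\int\Delta_{\bh^*}v\,d\mu\Big|.
\end{equation}
For $L=0$ the two sides are equal. For $L\geq1$, compose the $n$-th integrand with $T^{-Ln}$, remove $\phi_L$ by Cauchy--Schwarz, and expand the square. This gives
$$
S^2\leq\frac1N\sum_{|h|<N}\bigg(\frac1N\sum_n\Delta_h\theta(n)\int\Delta_{-Lh}v\prod_{j=1}^{L-1}T^{jn}\big(\Delta_{(j-L)h}\phi_j\big)\,d\mu\bigg).
$$
The expression in parentheses has the same form as $S$, with $L-1$ in place of $L$. So \eqref{E:CS} follows from H\"older's inequality and induction.

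Now take $v:=Pu$. Let $\theta(p)$ be the sign of $c_p$ for primes $p\leq N$, and let $\theta$ vanish elsewhere. Since the $\phi_j$ are $\CX$-measurable, $S=\frac1N\sum_{p\leq N}|c_p|$. Lemma~\ref{L:sieve} gives
$$
\sum_{\bh\in\Z^L}\Big(\sum_n\Delta_\bh\theta(n)\Big)^2=\sum_{\bh\in\Z^{L+1}}\sum_n\Delta_\bh\theta(n)\ll_LN^{L+2}(\log N)^{-2^{L+1}}.
$$
By Lemma~\ref{L:cubes} we have $\int v^{\otimes2^{L+1}}d\mu^{[L+1]}=0$. So Lemma~\ref{L:box}, with $LN$ in place of $N$, gives
$$
\sum_{\bh\in[-N,N]^L}\Big(\int\Delta_{\bh^*}v\,d\mu\Big)^2=o(N^L).
$$
Applying Cauchy--Schwarz to \eqref{E:CS}, we obtain $|S|^{2^L}=o((\log N)^{-2^L})$. Thus $\sum_{p\leq N}|c_p|=o(N/\log N)$, and $c_p\approx0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:independent}}\label{SS:end}
Fix $b\in\N$ and a finite-valued $\CY$-measurable function $\eta$. Write $B_i:=(x_i,\ldots,x_{i+b-1})$. By stationarity, it suffices to show that $I(\eta;B_0)=0$. Given $\delta>0$, choose $L$ with $H(x_0\mid x_1,\ldots,x_L)\leq\ent(x)+\delta$, and let
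$$
W_p:=(B_p,B_{2p},\ldots,B_{Lp}).
$$
This variable takes values in the finite set $K^{bL}$, which does not depend on $p$. We prove three estimates.

First, conditional entropy is a continuous function of the joint law. So subadditivity and Corollary~\ref{C:law} give
\begin{equation}\label{E:one}
H(B_0\mid W_p)\leq b\,H(x_0\mid x_p,\ldots,x_{Lp})\leq b\,(\ent(x)+2\delta)\quad\text{for most }p.
\end{equation}

Second, apply Proposition~\ref{P:primes} with $u=\one_{\eta=s}-\mu(\eta=s)$ and $\phi_j=\one_{B_0=t_j}$. It shows that $\mu(\eta=s,\,W_p=t)\approx\mu(\eta=s)\,\mu(W_p=t)$ for each of the finitely many values $s$ and $t=(t_1,\ldots,t_L)$. Mutual information is a uniformly continuous function of the joint law and vanishes on product laws. Hence
\begin{equation}\label{E:two}
I(\eta;W_p)\leq\delta\quad\text{for most }p.
\end{equation}

Third, we claim that
\begin{equation}\label{E:three}
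H(B_0\mid W_p,\eta)\geq b\,\ent(x)\quad\text{for all }p\geq b.
\end{equation}
To see this, reveal $\eta,T\eta,\ldots,T^{nb-1}\eta$, and then the blocks $B_{(n-1)b},\ldots,B_b,B_0$ in this order. For all but at most $Lp$ indices $i$, the variable $(W_p,\eta)\circ T^{ib}$ is already known when $B_{ib}$ is revealed. So the chain rule gives
$$
H(x_0,\ldots,x_{nb-1})\leq H(\eta,\ldots,T^{nb-1}\eta)+n\,H(B_0\mid W_p,\eta)+Lpb\log|K|.
$$
The first term on the right is $o(n)$ because $\CY$ has zero entropy. Dividing by $n$ and letting $n\to\infty$ proves \eqref{E:three}.

Choose a prime $p$ for which \eqref{E:one}, \eqref{E:two}, and \eqref{E:three} all hold. Then
$$
I(\eta;B_0)\leq I(\eta;(W_p,B_0))=I(\eta;W_p)+H(B_0\mid W_p)-H(B_0\mid W_p,\eta)\leq(2b+1)\delta.
$$
Since $\delta$ is arbitrary, $I(\eta;B_0)=0$. This proves Theorem~\ref{T:independent}, and with it Theorems~\ref{T:main} and~\ref{T:products}. \qed

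\begin{thebibliography}{99}

\bibitem{CT06} T.~Cover, J.~Thomas. \emph{Elements of Information Theory}. Second edition, Wiley, 2006.

\bibitem{F20} N.~Frantzikinakis. Good weights for the Erd\H{o}s discrepancy problem. \emph{Discrete Analysis} 2020:8. arXiv:1903.01881.

\bibitem{FH18} N.~Frantzikinakis, B.~Host. The logarithmic Sarnak conjecture for ergodic weights. \emph{Ann. of Math.} \textbf{187} (2018), 869--931.

\bibitem{FH21} N.~Frantzikinakis, B.~Host. Furstenberg systems of bounded multiplicative functions and applications. \emph{Int. Math. Res. Not. IMRN} (2021). arXiv:1804.08556.

\bibitem{FHK07} N.~Frantzikinakis, B.~Host, B.~Kra. Multiple recurrence and convergence for sequences related to the prime numbers. \emph{J. Reine Angew. Math.} \textbf{611} (2007), 131--144.

\bibitem{FI10} J.~Friedlander, H.~Iwaniec. \emph{Opera de Cribro}. AMS Colloquium Publications \textbf{57}, 2010.

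\bibitem{GT08} B.~Green, T.~Tao. The primes contain arbitrarily long arithmetic progressions. \emph{Ann. of Math.} \textbf{167} (2008), 481--547.

\bibitem{GT10} B.~Green, T.~Tao. Linear equations in primes. \emph{Ann. of Math.} \textbf{171} (2010), 1753--1850.

\bibitem{GT12} B.~Green, T.~Tao. The M\"obius function is strongly orthogonal to nilsequences. \emph{Ann. of Math.} \textbf{175} (2012), 541--566.

\bibitem{GTZ12} B.~Green, T.~Tao, T.~Ziegler. An inverse theorem for the Gowers $U^{s+1}[N]$-norm. \emph{Ann. of Math.} \textbf{176} (2012), 1231--1372.

\bibitem{HK05} B.~Host, B.~Kra. Nonconventional ergodic averages and nilmanifolds. \emph{Ann. of Math.} \textbf{161} (2005), 397--488.

\bibitem{J97} E.~Jenvey. Strong stationarity and de Finetti's theorem. \emph{J. Anal. Math.} \textbf{73} (1997), 1--18.

\bibitem{S20} W.~Sawin. Dynamical models for Liouville and obstructions to further progress on sign patterns. \emph{J. Number Theory} \textbf{213} (2020), 1--15.

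\bibitem{T15} T.~Tao. The logarithmically averaged Chowla and Elliott conjectures for two-point correlations. \emph{Forum Math. Pi} \textbf{4} (2016), e8.

\bibitem{T16} T.~Tao. The Erd\H{o}s discrepancy problem. \emph{Discrete Analysis} 2016:1.

\bibitem{T19} T.~Tao. 254A, Notes 9: Second moment and entropy methods. Lecture notes on the blog \emph{What's new}, 2019.

\bibitem{TT19} T.~Tao, J.~Ter\"av\"ainen. The structure of logarithmically averaged correlations of multiplicative functions, with applications to the Chowla and Elliott conjectures. \emph{Duke Math. J.} \textbf{168} (2019), 1977--2027.

\end{thebibliography}

\end{document}
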